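\documentclass[prl,twocolumn,floatfix,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact drift and Carnot efficiency of a light thermal Brownian motor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate from microscopic theory the drift speed of a rigid Brownian motor whose mass $M$ is much smaller than the mass $m$ of the gas particles, and show that it can approach Carnot efficiency. The smallest deficit in efficiency, over all convex shapes, is of exact order $\sqrt{M/m}$.
\end{abstract}

\maketitle

An engine that touches two heat baths at once is expected to be a poor one, since the degree of freedom that does the work also conducts heat. This objection was raised in \cite{parrondo,sekimoto} against Feynman's claim that the ratchet and pawl \cite{smoluchowski,feynman} can run reversibly. It appears most compelling for the motor of Van den Broeck, Kawai and Meurs \cite{vkm}, which is a single rigid body colliding with two gases. These authors obtained its drift speed and heat conductivity by expanding a Boltzmann-Master equation in $\sqrt{m/M}$. The expansion was later extended to higher order, to three dimensions and to motors under load \cite{mvg,threed,meurs,fridge}. It gives a speed far below the thermal speed and an efficiency of order $m/M$. Meurs and Van den Broeck \cite{meurs} remarked that higher efficiencies could be possible away from this limit.

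In this letter we solve the opposite limit, that of a light motor. The drift then exceeds the thermal speed by an unbounded factor, and the efficiency can be brought arbitrarily close to the Carnot value. We also prove a bound, valid for all convex shapes and all masses, which shows that our rate of approach is optimal.

Carnot efficiency has been found before in other models, for example with a temperature that varies in space \cite{gomez}, and even at divergent power \cite{polettini}. The closest precedent is due to Lee and Park \cite{lee}, who used a small mass ratio to suppress a collisional heat leak. Their ratchet has two moving parts, each touching a single bath. Its power vanishes in the Carnot limit, and the decay of its leak is inferred from simulations.

The construction of \cite{vkm} consists of two planar convex units of nonzero vertical cross section, rigidly linked and free to slide horizontally. Unit $i$ sits in an infinite ideal gas with density $\rho_i$ and temperature $T_i$, where $T_1>T_2>0$ and $k_B=1$. All collisions are elastic. We add a constant load force $-f$ and write $\dot Q_i$ for the steady heat flow from gas $i$ to the motor. When the power $f\av V$ is positive, the efficiency is $\eta=f\av V/\dot Q_1$. We set
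\[
\eps=M/m,\qquad \tau=T_2/T_1,\qquad \eta_C=1-\tau .
\]

We state the results before deriving them. Two of them concern a pair of opposed arrows, a shape treated for $M\gg m$ in \cite{meurs}. Each unit is an isosceles triangle with apex angle $2\theta_0$ and vertical base $S_i$. The hot arrow points to the left and the cold one to the right. With $n_i=\rho_iS_i$, assume that
\begin{equation}
\delta=\frac{n_2-n_1}{n_1+n_2}>0,\quad a=n_1T_1-n_2T_2-f>0 .
\label{cond}
\end{equation}
Let $\theta_0\to0$ and then $\eps\to0$, at fixed $n_i$, $T_i$ and $f$. Our first result is that, with vanishing relative error,
\begin{equation}
\av V\simeq\frac{\sqrt m}{2M}\,
\frac{(n_2-n_1)^{3/2}\sqrt{n_1T_1-n_2T_2-f}}{(n_1+n_2)\sqrt{n_1n_2}},
\label{drift}
\end{equation}
and that for $f>0$
\begin{equation}
\eta\to\frac{2f}{n_1T_1+n_2T_2+f}.
\label{eff}
\end{equation}
The speed (\ref{drift}) is of order $\sqrt{m/M}\gg1$ times the thermal speed $\sqrt{T_1/M}$. The efficiency (\ref{eff}) tends to $\eta_C$ as $\delta,a\to0$. Any efficiency below $\eta_C$ can therefore be exceeded at arbitrarily large power, even when power is measured in the motor's own unit $n_1T_1\sqrt{T_1/M}$.

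The second result gives a rate. There is a constant $C_\tau$ such that, for every sufficiently small $\eps$, opposed arrows with suitable $\theta_0>0$, $n_i$ and $f$ deliver positive power at
\begin{equation}
\eta\ge\eta_C-C_\tau\sqrt{M/m}.
\label{rate}
\end{equation}

The third result is the converse. For all convex units, densities, masses and loads with $f\av V>0$,
\begin{equation}
\eta\le\eta_C-\frac{\tau}{2+8K+\sqrt{8Km/M}},
\label{bound}
\end{equation}
where $K$, given in (\ref{K}) below, depends only on $\tau$. Thus the Carnot value can be approached only for $M/m\to0$, and the optimal deficit lies between two positive multiples of $\sqrt{M/m}$.

The mechanism is easy to describe. A gas particle acts on the flank of an arrow with an effective mass $m\sin^2\theta_0$, and on its base with the full mass $m$. When $m\sin^2\theta_0\ll M\ll m$, the flanks feel a steady force $n_iT_i$, while the base rebounds from the particles as from fixed walls. The base is thus an almost lossless pawl, and the flanks exchange a heat $n_iT_i$ per unit displacement. Heat flow and motion become proportional, which is the tight coupling needed for Carnot efficiency \cite{kedem,gomez}.

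Our derivations start from the Boltzmann-Master equation of \cite{vkm}, written so that each surface element appears as one face of a Rayleigh piston. Consider an element $d\ell$ of unit $i$ with outward normal $(\sin\theta,-\cos\theta)$. Elements with $\sin\theta=0$ play no role. For the others, put
\begin{gather*}
\chi=\mathrm{sgn}\sin\theta,\quad \mu=m\sin^2\theta,\quad r=\frac{\mu}{M+\mu},\\
b=2r-1,\qquad h=\sqrt{r(1-r)}.
\end{gather*}
A gas particle enters only through $w=v_x-v_y\cot\theta$, a centered Gaussian variable of variance $T_i/\mu$. It collides at the rate $\rho_i\,d\ell\,[(V-w)\sin\theta]_+$ and changes $V$ into $V'=V-2r(V-w)$. Here $z_\pm=\max(\pm z,0)$.

Introduce $x=\chi V\sqrt{M/T_i}$, the standard Gaussian variable $y=\chi w\sqrt{\mu/T_i}$, and the rotated pair
\begin{equation}
u=\sqrt{1-r}\,x+\sqrt r\,y,\quad z=\sqrt r\,x-\sqrt{1-r}\,y.
\end{equation}
A collision is then the reflection $(u,z)\to(u,-z)$, which gives $x'=-bx+2hy$. The generator of the Master equation is
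\begin{equation}
Lg=-\frac fM g'+\sum_i\int_i dN\,\E\{z_+[g(V')-g(V)]\},
\label{L}
\end{equation}
with the finite measure $dN=\rho_i|\sin\theta|\sqrt{T_i/(Mr)}\,d\ell$. The symbol $\E$ averages over the gas particle at fixed $V$, and $\av{\cdot}$ also averages over the steady state $P(V)$. At fixed $V$, the variable $z$ is Gaussian with mean $s=\sqrt r\,x$ and variance $1-r$. Since each unit is closed,
\begin{equation}
\int_i dN\,\av z=\rho_i\av V\oint\sin\theta\,d\ell=0 .
\label{closed}
\end{equation}

The steady state is well defined. Indeed, $|x'|\le|b||x|+|y|$ with $|b|<1$, and part of the surface faces each direction. Hence $LV^p\le C-c|V|^{p+1}$ for even $p\ge2$, where $c,C$ denote positive constants that may change from line to line. A collision with $\chi=1$ can produce any lower velocity, and one with $\chi=-1$ any higher velocity. The transition probabilities from any compact set therefore have a common nonzero lower bound. By the Foster-Lyapunov criterion \cite{meyn}, these two properties give a unique steady state, with $\av{|V|^{p+1}}\le C/c$. In particular $\av{Lg}=0$ for smooth $g$ whose derivatives grow at most polynomially.

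The heat flow is $\dot Q_i=T_i\int_i dN\,q$, where
\begin{equation}
q=\tfrac12\av{z_+(x'^2-x^2)}=\av{4h^2z_+-2(1-r)s\,z_+^2}.
\label{q}
\end{equation}
The second form follows from $x'^2-x^2=4z(rz-s)$ and the Gaussian identity $\E z_+^3=s\,\E z_+^2+2(1-r)\E z_+$. Energy conservation reads $\dot Q_1+\dot Q_2=f\av V$. In terms of the entropy production $\sigma=-\sum_i\dot Q_i/T_i$, it becomes
\begin{equation}
f\av V=\eta_C\dot Q_1-T_2\sigma .
\label{second}
\end{equation}

We begin with the general bound (\ref{bound}). Following Shiraishi, Saito and Tasaki \cite{sst}, we estimate currents by the entropy production. The additional task is to show that the shape-dependent prefactor in such an estimate is itself controlled by $\sigma$.

Since $f\neq0$, the stationary equation expresses $P'$ through the gain and loss terms, both of finite mass. Thus $P$ is bounded, absolutely continuous, and vanishes at infinity. Multiply that equation by $\ln\max(P,\iota)$ and integrate, so that the force term drops out. Then let $\iota\downarrow0$. The loss term stays finite because $P$ is bounded and has all moments, and monotone convergence gives
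\[
\sum_i\int_i dN\,\av{z_+\ln[P(V)/P(V')]}=0 .
\]
Let $F(u,z)$ be the density obtained by drawing $V$ and $y$ independently, and put $\tilde F(u,z)=F(u,-z)$. Collisions conserve $x^2+y^2$, so
\[
\ln(F/\tilde F)=\ln[P(V)/P(V')]+(x^2-x'^2)/2 .
\]
Furthermore $\int z_+(F-\tilde F)\,du\,dz=\av z$. Using (\ref{closed}), we obtain $\sigma=\sum_i\int_i dN\,D$ with
\begin{equation}
D=\int z_+\Big[F\ln\frac{F}{\tilde F}-F+\tilde F\Big]du\,dz\ge0 .
\label{D}
\end{equation}
The bracket is at least $(F^{1/2}-\tilde F^{1/2})^2$, hence at least $(F-\tilde F)^2/[2(F+\tilde F)]$. For any $G(u,z)$ that is odd in $z$, the Cauchy-Schwarz inequality then gives
\begin{equation}
\av G^2\le 2D\,\av{G^2/|z|}.
\label{CS}
\end{equation}

We next bound $q$ from both sides. As $\E z_+^2$ increases with $s$ and equals $(1-r)/2$ at $s=0$, Eq.~(\ref{q}) implies
\begin{equation}
q\le4h^2\av{|z|}-(1-r)^2\av z .
\label{qup}
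\end{equation}
For the other side, note that the bracket in (\ref{D}) is at least $F\psi-\tilde F(e^\psi-1)$ for any $\psi$. The choice $\psi=(x^2-x'^2)/4=huz=z(s-rz)$ yields
\[
D\ge-q/2-\av{z_-(e^{-\psi}-1)}.
\]
Define $R(s)=\E z_-$, $A=1-2h^2\ge1/2$ and $t=r/\sqrt A$, so that $t\le\min(1,2r)$. Completing the square, one finds
\[
\E(z_-e^{-\psi})=\frac{R(ts)}{A}\exp\Big[-\frac{(1-t^2)s^2}{2(1-r)}\Big]\le\frac{R(ts)}A .
\]
Now $R(s)=(\E|z|-s)/2$, and $\E|z|$ increases with $|s|$. Hence $R(ts)\le R(s)+(1-t)s/2$ and $R(ts)\le\E|z|$. Since $1/A-1\le4h^2$, it follows that
\begin{equation}
-q\le2D+8h^2\av{|z|}+(1-t)\av z .
\label{qlow}
\end{equation}

We integrate (\ref{qup}) and (\ref{qlow}) over unit $i$. By (\ref{closed}), the coefficients of $\av z$ may be replaced by $r(2-r)$ and $-t$, both at most $2r$ in absolute value. Also, (\ref{CS}) with $G=z$ gives $\av z^2\le2D\av{|z|}$, while $r^2=h^2\mu/M\le h^2/\eps$. Therefore
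\begin{equation}
\frac{|\dot Q_i|}{T_i}\le\int_i dN\Big[2D+8h^2\av{|z|}+\sqrt{8Dh^2\av{|z|}/\eps}\Big].
\label{Qabs}
\end{equation}

It remains to bound $h^2\av{|z|}$ by $D$. This is possible because the motor cannot be in equilibrium with both gases. As a thermometer we use $B=\sqrt{1+MV^2/T_1}$. Its Maxwellian averages $B_1>B_2$, at the temperatures $T_1$ and $T_2$, depend only on $\tau$. Put
\begin{equation}
d=\frac{B_1-B_2}{B_1+B_2},\qquad K=\frac{72}{\tau d^2}.
\label{K}
\end{equation}
Choose $i=2$ if $\av B\ge(B_1+B_2)/2$, and $i=1$ otherwise. In both cases $|\av B-B_i|\ge d\av B$.

Fix an element of this unit and regard $B$ as a function of $x$. It is even, with $|B'|,|B''|\le1$. The series
\[
\varphi(x)=\sum_{k\ge0}\Big[\E B\big(b^kx+\sqrt{1-b^{2k}}\,y\big)-B_i\Big]
\]
converges, its $k$th term being bounded by $|b|^k(1+|x|)$. The sum is even and satisfies $\varphi(x)-\E\varphi(x')=B(x)-B_i$. Since $1-b^2=4h^2$, termwise differentiation gives $|\varphi'|\le1/(2h^2)$ and $|\varphi''|\le1/(4h^2)$.

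The function $G=\varphi(x)-\varphi(x')$ is odd in $z$, and $\av G=\av B-B_i$. From $x-x'=2\sqrt r\,z$, $x+x'=2\sqrt{1-r}\,u$ and the evenness of $\varphi$,
\[
h|G|\le\min\Big(\frac{|z|}{\sqrt{1-r}},\ \frac{|u|}{\sqrt r},\ \frac{|uz|}2\Big).
\]
For $r\le1/2$, the first entry gives $h^2G^2/|z|\le2|z|$. For $r>1/2$, the relation $\sqrt r\,u=y+\sqrt{1-r}\,z$ implies $u^2\le4y^2+2z^2$, and the other two entries give
\[
h^2G^2/|z|\le u^2\min(2/|z|,|z|/4)\le4y^2+4|z| .
\]
In either case, (\ref{CS}) leads to $h^2d^2\av B^2\le8D(1+\av{|z|})$. Since $1+\av{|z|}\le2+\av{|x|}\le3\av B/\sqrt\tau$, every element of the chosen unit obeys $h^2\av{|z|}\le KD$. Equation (\ref{Qabs}) now gives
\[
|\dot Q_i|/T_i\le\big(2+8K+\sqrt{8K/\eps}\big)\,\sigma .
\]
At positive power $\dot Q_1>0$ by (\ref{second}), and $\dot Q_1/T_1\le|\dot Q_2|/T_2$ because $\sigma\ge0$. The last estimate therefore holds for $\dot Q_1/T_1$, whichever unit was chosen. Inserting it in $\eta_C-\eta=T_2\sigma/\dot Q_1$ proves (\ref{bound}).

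We now specialize to the opposed arrows, taking $M$ as the unit of mass. We first let $\theta_0\to0$ at fixed $\eps$. The flanks of arrow $i$ have $r\to0$, total weight $n_i\sqrt{T_i/r}$, and jumps $V'-V=-2\chi z\sqrt{rT_i}$. Their contribution to $LV^p$ is at most $C(1+|V|^{p-1}+r|V|^{p+1})$. For small $r$ it is dominated at large $|V|$ by that of the bases, so all moments remain bounded.

By Taylor's formula, the contribution of the flanks to $Lg$ is $-\chi n_iT_ig'$, up to $\sqrt r$ times a polynomially bounded function. Every limit point of the steady states therefore satisfies $\av{L_0g}=0$, where
\begin{equation}
L_0g=ag'+\sum_in_i\E\{\zeta_i[g(V_i')-g(V)]\}.
\label{L0}
\end{equation}
Here $\chi_1=1$, $\chi_2=-1$, $b=(1-\eps)/(1+\eps)$ and
\[
\zeta_i=[\chi_i(V-w_i)]_+,\qquad V_i'=-bV+(1+b)w_i ,
\]
with $w_i=\sqrt\eps\,\omega_i$ and $\omega_i$ centered Gaussian of variance $T_i$. In the same limit, (\ref{q}) gives
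\begin{gather}
\dot Q_i=\chi_in_iT_i\av V+J_i,\label{Qi}\\
J_i=\frac{2\eps n_i}{(1+\eps)^2}\av{2T_i\zeta_i-\chi_iV\zeta_i^2},\label{J}
\end{gather}
and energy conservation becomes
\begin{equation}
a\av V+J_1+J_2=0 .
\label{energy}
\end{equation}
The first term of (\ref{Qi}) is the tightly coupled heat, and $J_i$ is the leak through the base. All estimates below apply to every such limit point.

To prove (\ref{rate}), choose units with $T_1=1$ and $n_1+n_2=2$, and take $\delta=a=\sqrt\eps$. The load is then $f=\eta_C-(2+\tau)\sqrt\eps$. We apply $L_0$ to $g=\tanh\xi$, where $\xi=V/\sqrt\eps$. The force term equals $\mathrm{sech}^2\xi$. The hot base contributes
\[
n_1\sqrt\eps\,\E[(\xi-\omega_1)_+(\tanh\xi'-\tanh\xi)],
\]
with $\xi'=-b\xi+(1+b)\omega_1$. For $\xi\ge0$ one has
\[
|\tanh\xi'-\tanh\xi+2|\le4e^{-2b\xi+4|\omega_1|}.
\]
Moreover, $\E(\xi-\omega_1)_+-\xi_+$ has Gaussian decay in $|\xi|$. For $b\ge4/5$, the contribution is thus $-2n_1V_++O(\sqrt\eps\,e^{-3|\xi|/2})$ on the whole line. The cold base gives $2n_2V_-$ with the same error, so
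\[
2V+L_0g=2\eps|\xi|+\mathrm{sech}^2\xi+O(\sqrt\eps\,e^{-3|\xi|/2}).
\]
By Young's inequality the error is at most $\frac12e^{-2|\xi|}+C\eps^2$, whereas $\mathrm{sech}^2\xi\ge e^{-2|\xi|}$. For small $\eps$, the right side is therefore at least $\eps(1+|\xi|)$, as one checks separately for $|\xi|\le2$ and $|\xi|>2$. Averaging, we find
\begin{equation}
\av V\ge\tfrac12\eps\av{1+|\xi|}>0 .
\end{equation}
On the other hand, $\xi_-\E(\xi-\omega_1)_+^2$ is bounded, so (\ref{J}) gives
\[
J_1\le C\eps^{3/2}\av{1+|\xi|}\le2C\sqrt\eps\,\av V .
\]
Hence $\eta\ge f/(n_1+2C\sqrt\eps)=\eta_C-O(\sqrt\eps)$. With a larger constant, the same bound holds for all sufficiently small $\theta_0>0$. This proves (\ref{rate}).

Finally we derive (\ref{drift}) and (\ref{eff}), with $\delta$ and $a$ fixed as in (\ref{cond}). The appropriate variable is now $v=\sqrt\eps\,V$, for which a collision reads $v'=-bv+(1-b)\omega_i$. By convexity, $v'^p-v^p\le(1-b)(\omega_i^p-v^p)$ for even $p$. It follows that
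\[
L_0v^p\le\sqrt\eps\,(C-c|v|^{p+1}),
\]
so all moments of $v$ are bounded uniformly in $\eps$. Let $\av{\cdot}_0$ denote the average in any limiting distribution of $v$ as $\eps\to0$. We identify it from two moment relations.

Put $\lambda(v)=n_1v_++n_2v_-$. For smooth odd $g$, the function $\sqrt\eps L_0g(v)$ tends to $-2\lambda(v)g(v)$, so $\av{\lambda g}_0=0$. Approximating $g=|v|^{k-1}\mathrm{sgn}\,v$, we find for $k=1,2,3$
\begin{equation}
n_1\av{v_+^k}_0=n_2\av{v_-^k}_0=\bar n\av{|v|^k}_0 ,
\label{flux}
\end{equation}
where $\bar n=n_1n_2/(n_1+n_2)$. In particular $\av v_0=\delta\av{|v|}_0$. By (\ref{J}) and (\ref{flux}), both $\sqrt\eps J_1$ and $\sqrt\eps J_2$ tend to $-2\bar n\av{|v|^3}_0$. The energy balance (\ref{energy}) thus gives the first relation,
\begin{equation}
a\delta\av{|v|}_0=4\bar n\av{|v|^3}_0 .
\label{m1}
\end{equation}

For the second, we need to know that the probability leaves every bounded range of $V$. Let $P_*$ be a limit of the distributions of $V$, tested against compactly supported functions. It has mass at most one, and by (\ref{L0}) it is a weak solution of
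\[
aP_*'(V)=\lambda(-V)P_*(-V)-\lambda(V)P_*(V).
\]
This equation forces $P_*$ to be continuously differentiable. Its right side is odd, so $P_*$ is even and $aP_*'=(n_2-n_1)VP_*$. The solutions are multiples of $\exp[(n_2-n_1)V^2/(2a)]$, a Maxwellian at negative temperature. Finite mass requires $P_*=0$, and hence $\av{(1+V^2)^{-1}}\to0$.

Now take a smooth function $\Psi$ with
\[
\Psi(V)=|V|+\frac{a}{(n_1+n_2)V}\quad\mbox{for }|V|\ge1 .
\]
Suppose $|V|\ge4$ and $b\ge3/4$. The event $|w_i|>|V|/4$ has probability at most $2e^{-V^2/(32\eps T_1)}$ and contributes $O(\eps)$ to $L_0\Psi$, uniformly in $V$. Outside this event only the base with $\chi_iV>0$ is hit, the velocity changes sign, and $|V_i'|\ge|V|/4$.

The first term of $\Psi$ then contributes $\chi_ia-(1-b)n_iV^2+O(\eps)$. The second contributes $-2\chi_ian_i/(n_1+n_2)+O(V^{-2}+\sqrt\eps)$. The two constants add up to $a\delta$ for either sign of $V$. As $L_0\Psi$ is bounded for $|V|\le4$, we have everywhere
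\[
L_0\Psi=a\delta-2\lambda(v)|v|+O\Big(\frac1{1+V^2}+\sqrt\eps\,(1+v^2)\Big).
\]
Averaging, letting $\eps\to0$ and using (\ref{flux}) gives the second relation,
\begin{equation}
a\delta=4\bar n\av{v^2}_0 .
\label{m2}
\end{equation}

Together, (\ref{m1}) and (\ref{m2}) say that $|v|$ and $v^2$ have zero covariance. Both are strictly increasing functions of $|v|$, so $|v|$ must be constant, equal to $\sqrt{a\delta/(4\bar n)}$. Consequently
\[
\sqrt\eps\,\av V\to\delta\sqrt{a\delta/(4\bar n)},
\]
which is (\ref{drift}) once the unit of mass is restored. The two leaks are asymptotically equal, so $J_1/\av V\to-a/2$ by (\ref{energy}). Then (\ref{Qi}) gives $\eta\to f/(n_1T_1-a/2)$, which is (\ref{eff}).

It is instructive to compare with the heavy motor. For opposed arrows of equal size in gases of equal density, the leading-order maximal efficiency found in \cite{meurs} is
\[
\eta=\frac{\pi}{32}\frac mM(1-\sin\theta_0)^2\,\frac{T_1-T_2}{\sqrt{T_1T_2}}.
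\]
The speed is proportional to $\sqrt m/M$ in both regimes, but the underlying states differ. The heavy motor has a slightly shifted Maxwellian distribution. The light motor of Eq.~(\ref{drift}) moves at a sharply defined speed and reverses direction at random, spending a fraction $n_2/(n_1+n_2)$ of its time moving to the right.

All of these results are statements about the Boltzmann-Master equation. To apply them to hard disks, the dilute limit must be taken first, so that even a long arrow is small compared with the mean free path and recollisions are negligible. We have not estimated corrections at finite density. The constants in (\ref{rate}) and (\ref{bound}) do not match, and the optimal prefactor of $\sqrt{M/m}$ remains open.

In conclusion, permanent contact with two heat baths does not keep a rigid Brownian motor from approaching Carnot efficiency. Two sharp arrows suffice when the motor is light, their drift speed is given in closed form, and no convex design improves on the order $\sqrt{M/m}$ of their deficit.

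\end{document}
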